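\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{url}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Weighted Adversaries for the\\ Cutoff Problem in Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We study when adaptive group testing can find $d$ defectives among $n$ items with fewer tests, in the worst case, than testing the items one at a time. Hu, Hwang, and Wang showed in 1981 that it can when $n>3d$, and conjectured that it cannot when $n\le 3d$. We prove that it cannot when $n\le 2.98d$ and $d$ is sufficiently large. This falls short of the full conjecture, but locates the asymptotic cutoff to within $0.7\%$; the previous constant, due to Riccio and Colbourn, was $2.7095\ldots$. We describe an adversary by a case analysis, reduce the five parameters of its state to one by a linear weight function, and then convert the weights into the probabilities of a second, randomized adversary that finishes the game.
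\end{abstract}

\section{Introduction}

Group testing, introduced by Dorfman~\cite{Dor43} for screening blood samples, is among the oldest problems of combinatorial search~\cite{AJS19,DuHwa00}. We are given $n$ items, of which exactly $d$ are defective and the rest are good. A test is applied to a set of items, and is positive if the set contains a defective and negative otherwise. Each test may depend on the outcomes of earlier ones. Let $M(d,n)$ be the number of tests needed in the worst case to identify the defectives. Testing all but one of the items individually shows that $M(d,n)\le n-1$. The \emph{cutoff problem} asks when anything better is possible.

To see how pooling can help, consider an algorithm that repeatedly tests two unclassified items $u$ and $v$ together, and proceeds as follows:
\begin{itemize}
\item If the pair is negative, classify both items as good.
\item If the pair is positive, test $u$ alone. If $u$ is good, classify it as such, and classify $v$ as defective.
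\item If instead $u$ is defective, classify it as such, and return $v$ to the unclassified items.
\end{itemize}
With $g=n-d$ good items, its number of tests obeys the recurrence
$$
T(g,d)\le\max\left\{
\begin{array}{l}
1+T(g-2,d)\\
2+T(g-1,d-1)\\
2+T(g,d-1).
\end{array}
\right.
$$
If good items are given weight $1/2$ and defectives weight $2$, then each case removes at least as much weight as it spends tests. So $T(g,d)\le g/2+2d+O(1)$, which overtakes individual testing at about $n=3d$. Hu, Hwang, and Wang~\cite{HHW81} showed that $M(d,n)<n-1$ whenever $n>3d$, and conjectured that $M(d,n)=n-1$ whenever $d<n\le 3d$.

They proved this equality for $2n\le 5d+1$. Du and Hwang~\cite{DuHwa82} extended it to $n\le 2.625d$, and Leu, Lin, and Weng~\cite{LLW02} to $n\le 2.6875d$ for $d\ge 193$. The best constant known to us is that of Riccio and Colbourn~\cite{RicCol00}, who obtained any ratio below $\log_{3/2}3=2.7095\ldots$ for large~$d$. Fischer, Klasner, and Wegener~\cite{FKW99} proved the conjecture for algorithms whose tests have at most two items. The analogous question for the expected number of tests, with independently defective items, was answered by Ungar~\cite{Ung60}.

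The earlier bounds for unrestricted algorithms combine a counting argument with one idea from~\cite{HHW81}, which we also use: if a pair is known to contain a defective, an adversary can wait until one of its items is tested again, and only then decide that this item is the defective. To go further, we must allow the adversary to keep larger positive sets, and sets that overlap. The resulting case analysis changes several parameters at once.

We handle it by the method that Eppstein~\cite{Epp03} developed for the multivariate recurrences of backtracking algorithms, which also underlies the measure and conquer technique~\cite{FGK09}. That method has two halves. A linear weighting of the parameters, chosen from a convex set of feasible weightings, collapses the case analysis to a single variable. The weights are then exponentiated to give the probabilities of a random process, from which a lower bound follows. We use the first half to analyze a deterministic adversary, and the second to design a randomized one. Both are measured against the same weights, so the game can be handed from one to the other with almost no loss.

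\section{Formalization and Statement of Results}

An algorithm is a binary decision tree with a test at each internal node and a set of items at each leaf; its cost is its depth. Let $\overline M(d,n)$ be the minimum cost of an algorithm that identifies every defective set of size \emph{at most}~$d$. It is easier to build adversaries for this variant, and by a result of Hwang, Song, and Du~\cite{HSD81} it suffices to do so. We include a proof for completeness.

\begin{lemma}\label{lem:atmost}
For $0<d<n$, $\overline M(d,n)\le M(d,n)+1$.
\end{lemma}

\begin{proof}
Take an optimal tree for exactly $d$ defectives, pruned so that each outcome of each test occurs for some $d$-set. Consider a leaf, let $S$ be the unique $d$-set reaching it, and let $V\supseteq S$ consist of the items in no negative test on the path to it. The sets of all sizes that reach the leaf form an upward closed family of subsets of~$V$. If $|V|>d$, this family has no member of size less than $d$, because such a member would extend to two different $d$-sets. In this case no further test is needed.

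Otherwise $V=S$. Let $W$ consist of those $x\in S$ for which $S\setminus\{x\}$ reaches the leaf. Every set reaching the leaf contains $S\setminus W$, so $|W|$ individual tests complete the identification. The parent of the leaf is reached by at least two $d$-sets, so its test was negative and contained an item $y$ belonging to no earlier negative test. The $|W|$ sets $(S\cup\{y\})\setminus\{x\}$, for $x\in W$, all reach the sibling of the leaf. Any test is negative on all of these sets or on at most one of them. Hence the subtree at the sibling has depth at least $|W|-1$, and the extended path has length at most $M(d,n)+1$.
\end{proof}

Logarithms and entropies are to base two, and $h$ is the binary entropy function. Throughout the paper we fix
$$
p=\frac7{36},\qquad q=1-p,\qquad
\alpha=\log\frac1q=0.31194\ldots,\qquad
\beta=\log\frac1p=2.36257\ldots,
$$
and set $\kappa=\beta-\alpha=2.05062\ldots$. The numbers $\alpha$ and $\beta$ will be the weights of a good and of a defective item. Finally, let
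$$
c=\frac{\kappa}{1-\alpha}=\frac{\log(29/7)}{\log(29/18)}=2.9803\ldots.
$$

Our results are as follows:
\begin{itemize}
\item We give a deterministic adversary whose unresolved positive tests form disjoint paths and cycles, and which forces the number of tests to keep up with the weight of its position.
\item We give a randomized adversary that can take over from any such position. It forces more tests than the entropy of a fixed distribution on the defective sets would, by postponing some of its random choices.
\item We combine the two to prove that $M(d,n)=n-1$ for $d<n\le cd-O(d^{2/3})$.
\end{itemize}

\section{The Deterministic Adversary}

In this section we describe the first adversary, and find weights for which its case analysis can be summed over the course of a game.

The adversary has \emph{declared} some items to be good and some to be defective; the others are \emph{open}. It also keeps a family of \emph{constraints}, each a pair or triple of open items. A \emph{completion} is a set that contains the declared defectives, avoids the declared good items, and meets every constraint. The adversary ensures that every completion is consistent with all its answers. For the moment we place no limit on the size of a completion.

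Each open item will lie in at most two constraints. We call it \emph{free}, \emph{private}, or \emph{shared} according to whether it lies in zero, one, or two. A private item of a pair is a \emph{leaf}. Each triple will contain at most one shared item. It follows that each connected component of the open items and constraints is of one of five kinds:
\begin{itemize}
\item a free item;
\item a \emph{lone pair};
\item a \emph{lone triple};
\item a \emph{cycle} of three or more pairs; or
\item a \emph{chain} of two or more constraints, in which consecutive constraints share one item, and all constraints except possibly the first and last are pairs.
\end{itemize}

When an item is declared defective, the constraints containing it are deleted. When an item is declared good, it is removed from its constraints. When a new constraint causes an old triple to have two shared items, that triple is replaced by the pair of these two items, and its third item becomes free. None of these operations creates a new completion.

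Let $t$ be the number of tests so far, $G$ and $D$ the numbers of declared good and defective items, $N$ the number of constraints, and $L$ the number of leaves. We record the effect of each case on the two combinations
$$
Z=t-\tfrac12G-2D-N\qquad\hbox{and}\qquad U=G-2D-L.
$$

A test containing a declared defective is answered positive, and a test containing only declared good items is answered negative. In both situations $Z$ grows by one and $U$ is unchanged. From any other test we delete the declared good items, and then apply the first case of Table~\ref{tbl:cases} that fits. Cases 5 and 8 each offer two responses. The adversary takes the first if $U\le-2$, and the second otherwise.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r@{\ \ }p{3.5cm}@{\ \ }c@{\ \ }p{4.1cm}@{\ \ }c@{\ \ }c}
\hline & The test contains & Answer & Action & $\Delta Z$ & $\Delta U$\\
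\hline
1 & a shared item & $+$ & declare it defective & $1$ & $[-4,0]$\\
2 & an item of a lone pair & $+$ & declare it defective & $0$ & $0$\\
3 & two items of one triple & $+$ & replace the triple by these two & $1$ & $[-3,-2]$\\
4 & two private non-leaves & $+$ & add them as a pair & $0$ & $0$\\
5 & a leaf and another private item & $+$ & add them as a pair & $0$ & $[1,2]$\\
  & & $+$ & \emph{or} declare the leaf defective & $0$ & $[-2,-1]$\\
6 & a leaf and a free item & $+$ & add them as a pair & $0$ & $0$\\
7 & three or more items & $+$ & add three of them as a triple & $0$ & $0$\\
8 & exactly two items & $-$ & declare both good & $0$ & $[0,2]$\\
  & & $+$ & \emph{or} add them as a pair & $0$ & $[-2,-1]$\\
9 & exactly one item & $-$ & declare it good; if it is a leaf, declare its partner defective & $\frac12$ & $[-1,1]$\\
\hline
\end{tabular}
\medskip
\caption{The deterministic adversary. The last two columns give the change in $Z$, and an interval containing the change in $U$.}
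\label{tbl:cases}
\end{table}

\begin{lemma}\label{lem:cases}
Each response in Table~\ref{tbl:cases} preserves the invariants above, and changes $Z$ and $U$ as stated.
\end{lemma}

\begin{proof}
After a positive answer the test contains a declared defective or a whole constraint, and after a negative answer all of its items are declared good. Thus all completions remain consistent. Beyond case~1 the test has no shared item, so no item enters a third constraint. Beyond case~3 its private items lie in different constraints, and beyond case~5 it has at most one private item. In particular the triple added in case~7 has at most one shared item. The tests of cases 7 and~8 have no leaves.

The values of $\Delta Z$ follow from the changes to $G$, $D$, and $N$. Here we use that two constraints are deleted in case~1, and also in case~9 when the item is a leaf, because its pair is not lone and its partner is therefore shared. It remains to count leaves. Replacing a triple by its two shared items has no effect on~$L$.

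In case~1, each of the two deleted constraints changes $L$ by $-1$, $0$, or $1$: a deleted triple has no effect, and a deleted pair either loses its leaf or makes its other item private. So $\Delta U=-2-\Delta L\in[-4,0]$. In case~2, $\Delta D=1$ and $\Delta L=-2$. In case~3 a lone pair is formed, and the third item of the triple may become a leaf of another pair, so $\Delta L\in\{2,3\}$. Cases 4 and~7 do not affect the leaves, and case~6 trades one leaf for another.

The first response in case~5 destroys one or two leaves, and the second has $\Delta D=1$ and $\Delta L\in\{-1,0\}$. The first response in case~8 has $\Delta G=2$ and turns at most one triple into a pair, so $0\le\Delta L\le2$. The second response makes one or two free items into leaves. Finally, in case~9, $\Delta G=1$. For a non-leaf we have $\Delta D=0$ and $0\le\Delta L\le 2$. For a leaf we have $\Delta D=1$ and, counting as in case~1, $-2\le\Delta L\le0$.
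\end{proof}

Define the \emph{weight} $w(C)$ of a component $C$ to be its number of constraints plus $3/16$ times its number of leaves.

\begin{lemma}\label{lem:invariant}
At all times,
$$
t\ge G+D\qquad\hbox{and}\qquad t\ge\alpha G+\beta D+\sum_C w(C)-1.
$$
\end{lemma}

\begin{proof}
Initially $Z=U=0$, and $Z$ never decreases. We claim that
\begin{equation}\label{eq:cone}
-4Z-3\le U\le 2Z.
\end{equation}
Outside cases 5 and~8 we have $-4\Delta Z\le\Delta U\le2\Delta Z$, which preserves~(\ref{eq:cone}). In those two cases $Z$ is unchanged. The first response does not decrease $U$ and leaves $U\le0$, while the second decreases $U$ and leaves $U\ge-3$. This proves the claim.

For any $\theta$,
$$
Z+(\theta-\tfrac12)U=t-(1-\theta)G-(1+2\theta)D-N-(\theta-\tfrac12)L.
$$
By~(\ref{eq:cone}) this quantity is at least $-\theta$ for $\theta=0$ and for $\theta=3/4$, and hence for all $\theta$ in between. Taking $\theta=0$ and using $L\le 2N$ gives the first inequality. Taking $\theta=11/16$ gives the second, because $5/16>\alpha$ and $19/8>\beta$.
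\end{proof}

\section{From Weights to Probabilities}

In this section we assign to each component $C$ a \emph{budget} $m(C)$ and a \emph{value} $v(C)$. The randomized adversary will spend at most $m(C)$ defectives on $C$ in expectation, and will obtain $v(C)$ tests in return.

Let $|C|$ be the number of items of $C$. Make each of them good with probability $2^{-\alpha}=q$ and defective with probability $2^{-\beta}=p$, independently. An outcome with $k$ defectives has probability $2^{-\alpha|C|-\kappa k}$. Therefore, if we condition on an event of probability $P$, and the conditional expectation of $k$ is $m$, then the conditional distribution has entropy
\begin{equation}\label{eq:entropy}
\alpha|C|+\kappa m+\log P.
\end{equation}
The \emph{natural distribution} on $C$ is obtained by conditioning on every constraint being met. For a lone pair or a cycle, the distribution \emph{pinned} at an item is obtained by conditioning also on that item being defective. By symmetry, its mean and entropy do not depend on the item.

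For a free item or a chain, let $m(C)$ and $v(C)$ be the mean and entropy of the natural distribution. For a lone pair or a cycle, let $m(C)$ be the mean of a pinned distribution, and let $v(C)$ be one more than its entropy.

A lone pair thus has budget $1+p$, while its natural distribution has mean $2/(1+q)$. We write the difference as
$$
\delta=1+p-\frac2{1+q}=\frac{203}{2340}.
$$
By~(\ref{eq:entropy}), the value of a lone pair exceeds the entropy of its natural distribution by
$$
\gamma=\kappa\delta+\log\frac{2p}{1-q^2}=\kappa\delta+\log\frac{72}{65}=0.3254\ldots.
$$
A lone triple will earn part of this surplus, by sometimes turning into a lone pair. With $r=0.46$, we give each lone triple the budget and value
$$
m_3=\frac{3p}{1-q^3}+r\delta=1.262\ldots,\qquad
v_3=3\alpha+\kappa m_3-1=2.524\ldots.
$$
The first term of $m_3$ is the mean of the natural distribution on the triple. For every kind of component, $m(C)$ is at least the smallest number of defectives that can meet its constraints.

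\begin{lemma}\label{lem:value}
Every component satisfies $v(C)\ge\alpha|C|+\kappa m(C)-w(C)$.
\end{lemma}

\begin{proof}
For free items and lone triples there is equality. By~(\ref{eq:entropy}), we must show that the conditioning event has probability $P\ge2^{-w(C)}$ for a chain, and $2P\ge2^{-w(C)}$ for a lone pair or cycle. For a lone pair, $2p=7/18>0.386>2^{-11/8}$.

Let $a_j$, $b_j$, and $e_j$ be the probabilities of meeting all constraints of a chain with $j$ constraints, of which respectively zero, one, and two are triples. Extend this notation by $a_1=1-q^2$, $b_1=1-q^3$, and $b_0=1$. Conditioning on whether a leaf is defective shows that, for $j\ge3$, both $a_j$ and $b_j$ satisfy
\begin{equation}\label{eq:rec}
f_j=pf_{j-1}+pqf_{j-2}.
\end{equation}
Since $2p+4pq>1$, the number $2^jf_j$ is at least the smaller of its two predecessors. The initial values are
\begin{align*}
4a_2&=4(p+qp^2)>0.89, & 8a_3&=8p^2(1+2q)>0.78,\\
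2b_1&=2(1-q^3)>0.95, & 4b_2&=4\bigl(p+pq(1-q^2)\bigr)>0.99.
\end{align*}
Hence, for $j\ge2$, we have $2^ja_j>0.78>2^{-3/8}$ and $2^jb_j>0.95>2^{-3/16}$. These are the bounds required for chains with two leaves and with one leaf.

For a chain with no leaves, condition on whether either private item of its first triple is defective. This gives $e_j=(1-q^2)b_{j-1}+q^2p\,b_{j-2}$, so
$$
2^je_j\ge0.95\bigl(2(1-q^2)+4q^2p\bigr)>0.95\cdot1.2>1.
$$
For a cycle of $j$ pairs, $P=pa_{j-2}$. As $2a_1>0.7$, we get $2^j\cdot2P>8p\cdot0.7>1$.
\end{proof}

Chains and cycles may be long, so we also need to control their budgets and fluctuations.

\begin{lemma}\label{lem:moments}
There is a constant $\xi$ such that every component with $j$ constraints has $m(C)=p|C|+\xi j+O(1)$. In each natural or pinned distribution, the number of defectives has variance $O(|C|)$.
\end{lemma}

\begin{proof}
Components of bounded size satisfy this for any $\xi$. A pinned cycle of four or more pairs consists of one defective and a naturally distributed chain. So it suffices to consider chains.

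Regard $p$ as a variable near $7/36$, with $q=1-p$, and let $f_j$ be $a_j$, $b_j$, or $e_j$. Differentiating the sum that defines this probability shows that the natural distribution has mean $m=p|C|+pq\,(\ln f_j)'$ and variance $pq\,m'$. All three sequences satisfy~(\ref{eq:rec}) for large $j$. Thus $f_j=Az_1^j+Bz_2^j$, where $A$, $B$, $z_1$, and $z_2$ are smooth functions of $p$. At $p=7/36$ the roots are $z_1=0.504\ldots$ and $z_2=-0.310\ldots$, and $A>0$ because $f_j=\Omega(2^{-j})$. It follows that $\ln f_j-j\ln z_1$ and its first two derivatives are bounded at this point, uniformly in~$j$. Both claims follow, with $\xi=pq\,(\ln z_1)'$.
\end{proof}

Define the budget of a position to be
$$
F=D+\sum_C m(C).
$$
Each response in Table~\ref{tbl:cases} affects only a bounded number of items, constraints, and components. By Lemma~\ref{lem:moments}, it changes $F$ by $O(1)$.

\section{The Randomized Adversary}

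In this section we show that the values of the components can be realized as tests, using little more than $F$ defectives.

On taking over a position, the adversary independently draws the status of the items in each free item and each chain from its natural distribution. It keeps these statuses hidden. The lone pairs, lone triples, and cycles are left \emph{dormant}. To \emph{wake} a dormant component is to draw hidden statuses for its items, using new random bits. Each test is handled by the first of the following rules that applies.

\begin{enumerate}
\item If the test meets no dormant component, answer according to the declared and hidden statuses.
\item If it contains an item of a dormant pair or cycle, wake that one component using the distribution pinned at that item, and answer positive.
\item If it contains two items of one dormant triple, wake that triple and answer positive. Exactly one of these two items, chosen uniformly, is made defective, and the third item is independently defective with probability $1/4$.
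\item If it contains items $x$ and $x'$ of two different dormant triples, wake these two triples and answer positive. Among the subsets of their six items that meet both triples and $\{x,x'\}$, five have size two and fourteen have size three. Choose one of the two sizes uniformly, and then choose the defectives uniformly among the subsets of that size.
\item Otherwise, the test contains exactly one dormant item $x$, belonging to a triple $\{x,y,z\}$. Wake this triple using its natural distribution, and answer according to the declared and hidden statuses. Let $\rho$ be the probability that this answer is negative, given the history before the test. If it is negative then, with probability $\min\{1,r/\rho\}$, perform a \emph{reset}: erase the statuses of $y$ and $z$, and make $\{y,z\}$ a dormant lone pair.
\end{enumerate}

Here the \emph{history} consists of the tests, the answers, the decisions whether to reset, and the erased statuses. It determines which components are dormant. In rule~5, a reset has conditional probability $\min\{\rho,r\}$. Given a reset, the erased statuses have the natural distribution of a lone pair, and are independent of the remaining hidden statuses.

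No answer relies on the status of a dormant item or on an erased status. Consequently, every set that agrees with the declared and hidden statuses and meets the dormant constraints is consistent with all answers, including those of the first adversary.

For a given history, let $\Phi$ be the entropy of the hidden statuses conditioned on that history, plus the total value of the dormant components. Initially $\Phi=\sum_C v(C)$.

\begin{lemma}\label{lem:step}
Given any history, the next test decreases $\Phi$ by at most one in expectation.
\end{lemma}

\begin{proof}
In rule~1 the expected decrease is the entropy of the answer. In rules 2--4 the answer is certain, so the decrease is the value of the woken components minus the entropy of the new draw. For rule~2 this is exactly one. For rule~3 it is
$$v_3-1-h(1/4)<2.525-1.8<1,$$
and for rule~4 it is
$$2v_3-1-\tfrac12\log70<5.05-4.06<1.$$

Now consider rule~5. By~(\ref{eq:entropy}), waking the triple changes $\Phi$ by $\log\bigl(2(1-q^3)\bigr)-\kappa r\delta$. The answer removes $h(\rho)$ in expectation. A reset replaces the entropy of a naturally distributed pair by the value of a dormant pair, and so adds~$\gamma$. We claim that
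\begin{equation}\label{eq:gain}
1-h(\rho)+\gamma\min\{\rho,r\}\ge\gamma r.
\end{equation}
For $\rho\ge r$ this is immediate. For $\rho<r$, we use
$$
h(\rho)-\gamma\rho\le\log(1+2^{-\gamma})<0.847<1-\gamma r.
$$
By~(\ref{eq:gain}), the expected change in $\Phi$ is at least
$$
-1+\log\bigl(2(1-q^3)\bigr)+r(\gamma-\kappa\delta)
=-1+\log\frac{22267}{23328}+0.46\log\frac{72}{65}.
$$
The last two terms exceed $-0.0672$ and $0.0678$ respectively, so their sum is positive.
\end{proof}

Let $K$ be the number of declared and hidden defectives, plus the total budget of the dormant components. Before any statuses are drawn, $K=F$.

\begin{lemma}\label{lem:count}
Suppose the algorithm stops after at most $n$ tests. For every $s>0$, the final value of $K$ exceeds $F+s$ with probability $O(n/s^2)$.
\end{lemma}

\begin{proof}
Let $X$ be the sum, over all draws, of the number of defectives drawn minus its mean. Its terms are martingale differences with respect to all the preceding random choices. Each item is drawn at most twice, so by Lemma~\ref{lem:moments} we have $E[X^2]=O(n)$.

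In the initial draws and in rule~2, the mean of the draw equals the budget it replaces. In rules 3 and~4 the mean is $5/4<m_3$ per triple. In rule~5 it is $m_3-r\delta$.

For each application of rule~5, let $R$ be the further change to $K$ caused by resetting. It is zero if there is no reset, and otherwise it is $1+p$ minus the number of erased defectives. Given the history before the test, $R$ has expectation $\min\{\rho,r\}\delta\le r\delta$. Moreover, $R$ is bounded and is determined by the history after the test. Let $Y$ be the sum of the deviations of these variables from their conditional expectations. Its terms are martingale differences with respect to the history, so $E[Y^2]=O(n)$.

Altogether, the final value of $K$ is at most $F+X+Y$. The result follows by applying Chebyshev's inequality to $X$ and to~$Y$.
\end{proof}

\section{The Lower Bound}

We now choose the moment at which to change adversaries.

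\begin{theorem}\label{thm:main}
There is a constant $A$ such that $M(d,n)=n-1$ whenever
$$d<n\le cd-Ad^{2/3},\qquad\hbox{where } c=\frac{\log(29/7)}{\log(29/18)}>2.9803.$$
\end{theorem}

\begin{proof}
By increasing $A$ we may assume that $d$ is large. Suppose that $d<n\le3d$ and $M(d,n)\le n-2$. We must show that $n\ge cd-O(d^{2/3})$. By Lemma~\ref{lem:atmost}, some algorithm of depth at most $n-1$ identifies every defective set of size at most~$d$.

Run this algorithm against the deterministic adversary for as long as $F<d-n^{2/3}$. The condition holds at the start, when $F=pn$. We claim that the algorithm cannot stop while it holds. If no item is open, then $t\ge G+D=n$ by Lemma~\ref{lem:invariant}, which exceeds the depth. If some item is open, take a smallest completion. It has at most $F$ items, and it omits an open item, because every constraint has at least two. Adding that item gives a second consistent set of size at most $d$. This proves the claim.

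So there is a first time $t$ at which $F\ge d-n^{2/3}$. At that time $F\le d-n^{2/3}+O(1)$. We add the inequalities of Lemma~\ref{lem:value} to the second inequality of Lemma~\ref{lem:invariant}. The component weights cancel, and as $\beta=\alpha+\kappa$ we obtain
\begin{equation}\label{eq:total}
t+\sum_C v(C)\ge\alpha\Bigl(G+D+\sum_C|C|\Bigr)+\kappa F-1
\ge\alpha n+\kappa d-O(n^{2/3}).
\end{equation}

Let the randomized adversary answer the remaining tests, until the algorithm reaches a leaf. By Lemma~\ref{lem:count}, at that point $K\le d-1$ except with probability $\eta=O(n^{-1/3})$. When $K\le d-1$ no component can be dormant, since otherwise the argument above would again give two consistent sets of size at most $d$. The declared and hidden defectives then form a consistent set of size at most $d$, which must be the algorithm's output.

Thus, given the history and the event $K\le d-1$, the hidden statuses are determined. In any event they consist of at most $n$ bits. Their expected entropy given the final history is therefore at most $1+\eta n$. The expected total value of the remaining dormant components is $O(\eta n)$. So the final value of $\Phi$ has expectation $O(n^{2/3})$.

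By Lemma~\ref{lem:step}, the expected number of tests answered by the randomized adversary is at least $\sum_C v(C)-O(n^{2/3})$. Together with~(\ref{eq:total}), this gives
$$
n-1\ge\alpha n+\kappa d-O(n^{2/3}).
$$
Since $c=\kappa/(1-\alpha)$ and $n\le3d$, we conclude that $n\ge cd-O(d^{2/3})$.
\end{proof}

\begin{corollary}
For all sufficiently large $d$, individual testing is optimal whenever $d<n\le2.98d$.
\end{corollary}

\section{Conclusions and Open Problems}

For large $n$, no adaptive algorithm can save even one test over individual testing once the fraction of defectives is at least $0.3356$. The previous bound on this fraction was $0.3691$, and a saving is possible for every fraction below $1/3$. The conjecture of Hu, Hwang, and Wang remains open in the interval between $1/3$ and $1/c$. Our theorem also says nothing about small~$d$.

The constant $c$ has the form $\log(q/p)/\log(2q)$. The same expression gives the constant of Riccio and Colbourn at $q=3/4$, and gives exactly $3$ at $q=(1+\sqrt5)/4=0.8090\ldots$; we have used $q=0.8055\ldots$. The weights of good and defective items needed for the ratio $3$ correspond to $\theta=0.694\ldots$, which lies within the range allowed in the proof of Lemma~\ref{lem:invariant}. However, the final inequality in Lemma~\ref{lem:step} then fails, by about $0.02$ bits per lone triple. Can an adversary recover this amount, perhaps by answering some tests of three free items negatively and maintaining more general components? For any fixed case analysis the feasible weights can be found by convex optimization, so this question seems well suited to computer search.

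It would also be interesting to determine the asymptotics of $M(d,n)$ just beyond the cutoff. In particular, is the bound $g/2+2d$ of the pairing algorithm in the introduction asymptotically optimal for an interval of ratios $n/d$?

\raggedright
\end{document}
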